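\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ulambda}{\underline{\lambda}}
\newcommand{\urho}{\underline{\rho}}
\newcommand{\ukappa}{\underline{\kappa}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Fdot}{F_{\bullet}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\Fl}{\mathbb{F}\ell}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\reg}{\mathrm{reg}}

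\title{Composed Schubert Problems and Wreath Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sottile, Williams, and Ying composed two Schubert problems on Grassmannians and proved that the numbers of solutions multiply. We extend their construction to all classical types, allowing the second problem to lie on an arbitrary flag manifold. We prove that the Galois group of every such composition is the full wreath product of the Galois groups of its factors. This implies their conjecture that compositions have imprimitive Galois groups. We also disprove their stronger conjecture that every composition is fibered.
\end{abstract}

\maketitle

\section*{Introduction}

The Galois group of an enumerative problem goes back to Jordan~\cite{J1870}, and Harris~\cite{Ha79} studied it as the group of permutations of the solutions obtained by varying the data. Vakil~\cite{Va06} showed that many Schubert problems on Grassmannians have Galois groups containing the alternating group, and he described an example of Derksen whose group is smaller. Mart\'in del Campo, Sottile, and Williams~\cite{GIVIX} classified the exceptions for $4$-planes in $\CC^9$. All the essential ones have wreath products as Galois groups. See~\cite{SY} for a survey.

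To explain one family in that classification, Sottile, Williams, and Ying~\cite{SWY} defined the composition $\ulambda\circ\urho$ of a composable Schubert problem $\ulambda$ with a Schubert problem $\urho$, both on Grassmannians. Their main theorem is the formula $\delta(\ulambda\circ\urho)=\delta(\ulambda)\delta(\urho)$ for the number of solutions. When $\ulambda$ is a block column problem, they showed that $\ulambda\circ\urho$ is fibered over $\ulambda$, so that its Galois group is a subgroup of a wreath product. Cases of equality, with $\ulambda$ a problem of $2$-planes in $\CC^4$ or $\CC^5$, had been found in~\cite{GIVIX}. They conjectured that every composition of nontrivial problems has an imprimitive Galois group, and more strongly that it is fibered~\cite[Conjs.~3.3 and~3.4]{SWY}.

Our aim is to lift the product formula from numbers to groups. We allow $\ulambda$ to lie on an ordinary, Lagrangian, or maximal orthogonal Grassmannian and $\urho$ to lie on any flag manifold of a general linear, symplectic, or orthogonal group, respectively. For every composition with a solution we prove (Theorem~\ref{Th:main}) that
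\[
  \Gal_{\ulambda\circ\urho}\ =\ \Gal_{\urho}\wr\Gal_{\ulambda}
  \ :=\ (\Gal_{\urho})^{\delta(\ulambda)}\rtimes\Gal_{\ulambda}\,.
\]
The proof needs no knowledge of either factor. Our composability hypothesis is weaker than that of~\cite{SWY}, and it is necessary. The assumption that $\ulambda$ lies on a Grassmannian cannot be dropped either (Remark~\ref{R:sharp}). The theorem implies the first conjecture of~\cite{SWY}. The second is false: the problem computed in~\cite[\S3.4]{SWY} is not fibered (Theorem~\ref{Th:counter}).

The numerical part of Theorem~\ref{Th:main} has close antecedents. One of its two steps is a case of the multiplicative formula of Richmond~\cite{Richmond} and Ressayre~\cite{Ressayre}. In type A the other belongs with the factorization theorems of~\cite{DW,KTT,SWY}. The main new content is the determination of the group.

Section~\ref{S:background} fixes notation. In Section~\ref{S:composition} we define compositions, state the main theorem, and prove the product formula by replacing $\ulambda$ with a system of bilinear equations. In Section~\ref{S:galois} we determine the Galois group, first on the blocks of solutions and then within them, and we close with the counterexample.

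\section{Schubert problems on classical flag manifolds}\label{S:background}

We set up a notation that treats the classical groups together, and then recall some facts about branched covers. We work over $\CC$.

\subsection{Flag manifolds}
Let $V$ be a vector space with a nondegenerate form $\langle\ ,\ \rangle$ and a group $G(V)$, of one of three types.
\begin{itemize}
\item[(A)] $V=E\oplus E^*$ with its natural symmetric form, and $G(V)=GL(E)$.
\item[(C)] $V$ is symplectic and $G(V)=Sp(V)$.
\item[(O)] $V$ is orthogonal, of odd or even dimension, and $G(V)=SO(V)$.
\end{itemize}
In type A everything is graded. Subspaces have the form $S=S^+\oplus S^-$ with $S^+\subset E$ and $S^-\subset E^*$, vectors are homogeneous, and linear maps preserve degrees. The dimension of $S$ is the pair $(\dim S^+,\dim S^-)$, and $S\otimes T$ means $(S^+\otimes T^-)\oplus(S^-\otimes T^+)$. In every type, $|S|$ is the total dimension. We write $\perp$ for orthogonal complements in $V$, and $\ann$ for annihilators between $E$ and $E^*$.

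Let $\Fl(V)$ be the manifold of complete flags in $E$ in type A, and of complete isotropic flags in $V$ otherwise. For $SO(2n)$ a flag stops at dimension $n-1$. A \emph{flag manifold} $X$ is a quotient of $G(V)$ by a parabolic subgroup, and a \emph{condition} $\lambda$ on $X$ is an orbit of $G(V)$ in $X\times\Fl(V)$. Its fiber over $\Fdot$ is the Schubert cell $\Omega^\circ_\lambda\Fdot$, which has closure $\Omega_\lambda\Fdot$ and codimension $|\lambda|$.

A \emph{Schubert problem} is a list $\ulambda=(\lambda^1,\dotsc,\lambda^s)$ with $\sum|\lambda^i|=\dim X$. The solutions of an \emph{instance} $\calF=(\Fdot^1,\dotsc,\Fdot^s)$ are the points of $\bigcap_i\Omega_{\lambda^i}\Fdot^i$. For general $\calF$ this intersection is transverse, lies in the open cells, and has $\delta(\ulambda)$ points~\cite{Kleiman}.

\subsection{Galois groups}
The pairs $(x,\calF)$ in which $x$ is a solution of $\calF$ form an irreducible \emph{total space} $\Omega_{\ulambda}$. When $\delta(\ulambda)>0$, the \emph{Galois group} $\Gal_{\ulambda}$ is the monodromy group of $\Omega_{\ulambda}\to\Fl(V)^s$. A monodromy group is unchanged by restriction to a dense Zariski open set, or by pullback along a fiber bundle with connected fibers.

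\begin{lemma}\label{L:divisor}
Let $f\colon Z\to P$ be a dominant map of irreducible varieties of equal dimension, and $D\subset P$ a prime divisor. The fiber over a general point of $D$ is finite and avoids any given subvariety of codimension at least two. Any given hypersurface of $Z$ is smooth and is immersed by $f$ at each of its points in that fiber.
\end{lemma}

\begin{proof}
A proper irreducible subvariety of $Z$ whose image contains a general point of $D$ has dimension $\dim D$ and dominates $D$. It is thus generically \'etale over $D$.
\end{proof}

We also need Grothendieck's connectedness theorem~\cite[Exp.~XIII, Thm.~2.1]{SGA2}; see also~\cite[\S3.1]{FOV}. It is usually stated for complete local rings. The following form results from completing at the vertex, as the completion of a positively graded domain is a domain.

\begin{proposition}\label{P:connected}
Let $C$ be an irreducible affine variety whose coordinate ring is nonnegatively graded, with only constants in degree zero. Let $T\subset C$ be the zero set of $k$ homogeneous functions of positive degree. If $T$ is reducible, then two of its components meet in dimension at least $\dim C-k-1$.
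\end{proposition}

\section{Composition of Schubert problems}\label{S:composition}

We define composable problems and their compositions, and state the main theorem. We then attach to a composable problem a system of bilinear equations, which yields the product formula.

\subsection{Composable Schubert problems}
Let $X_0$ be one of the following Grassmannians of maximal isotropic subspaces $h$, of dimension $\ba$, in a space $V_0$.

In type A, $V_0=\CC^{a+b}\oplus(\CC^{a+b})^*$ and $\ba=(a,b)$. Then $h$ is determined by $h^+$, so $X_0$ is the Grassmannian $G(a,b)$ of $a$-planes in $\CC^{a+b}$. A condition is a partition $\lambda$ in the $a\times b$ rectangle. On its cell the \emph{jumps} of $h$, which are the indices $j$ with $h^+\cap F_j\neq h^+\cap F_{j-1}$, are the numbers $b+k-\lambda_k$. A \emph{mark} of $\lambda$ is a lattice point $(a',b')$ on its boundary path. That is, $0\leq a'\leq a$ and $\lambda_{a'}\geq b'\geq\lambda_{a'+1}$, where $\lambda_0=b$ and $\lambda_{a+1}=0$.

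In types C and O, $V_0$ has dimension $2a$ and $2a+1$, respectively, $\ba=a$, and $X_0$ is $LG(a)$ or $OG(a)$. A condition is a strict partition $\lambda$ with $\lambda_1\leq a$. On its cell the jumps of $h\cap F_a$ are the numbers $a+1-\lambda_k$. The \emph{mark} of $\lambda$ is its number of parts.

\begin{definition}
Let $\ulambda$ be a Schubert problem on $X_0$ with a mark $\ba_i$ chosen for each $\lambda^i$. We call it \emph{composable} if $\ba_1+\dotsb+\ba_s=\ba$. We write $\ba_i=(a_i,b_i)$ in type A, and $\ba_i=a_i$ otherwise. \hfill$\diamond$
\end{definition}

The composable problems of~\cite{SWY} are those of type A with $a_ib_i=0$ for every $i$.

Let $V\supset V_0$ be a space of the same type, and let $X_V$ be the manifold of isotropic subspaces $h\subset V$ of dimension $\ba$. In type A write $\dim E=a+b+m$. Then $h$ amounts to a flag $h^+\subset\ann h^-$ in $E$ with dimensions $a$ and $a+m$. A flag $\Fdot\in\Fl(V)$ gives the isotropic subspace
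\[
  U_i\ :=\ \begin{cases}
   F_{p_i}\oplus\ann F_{p_i+m}\,,\ \text{ where } p_i:=b+a_i-b_i\,,&\text{in type A,}\\
   F_a&\text{in types C and O.}\end{cases}
\]
It has $|U_i|=|h|$ and carries a complete flag (one in each degree in type A). We call $U_i$ with this flag the \emph{outer part} of $\Fdot$. The rest of $\Fdot$ is an arbitrary point of $\Fl(U_i^\perp/U_i)$.

When $V=V_0$, the cell $\Omega^\circ_{\lambda^i}\Fdot$ consists of those $h$ for which $h\cap U_i=h\cap U_i^\perp$ lies in a certain Schubert cell $Y_i^\circ$ of the Grassmannian of subspaces of $U_i$ of dimension $\ba_i$. Let $Y_i$ be its closure. For any $V$, define a condition $\lambda^i_V$ on $X_V$ by
\begin{equation}\label{Eq:cell}
 \begin{split}
  \Omega^\circ_{\lambda^i_V}\Fdot\ &=\ \{h\mid h\cap U_i^\perp\in Y_i^\circ\}\,,\\
  \Omega_{\lambda^i_V}\Fdot\ &=\ \{h\mid h\supset L_i\text{ for some }L_i\in Y_i\}\,.
 \end{split}
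\end{equation}
The first set is an orbit of the stabilizer of $\Fdot$, by Witt's theorem. It is open in the second, which is closed and irreducible. Write $\ulambda_V$ for the list of these conditions.

\subsection{Compositions}
From now on, if $V\neq V_0$ has type O, we assume that $\dim V\geq 2a+3$. The stabilizer of $h\in X_V$ is connected, and it induces $GL(h)$ on $h$ and $G(h^\perp/h)$ on $h^\perp/h$. Thus every $h^\perp/h$ is identified with one space $M$, up to the action of $G(M)$.

Suppose that $h$ lies in the cell~\eqref{Eq:cell}, and set $L_i=h\cap U_i^\perp$. As $|h|=|U_i|$, we also have $h^\perp\cap U_i=L_i$. Counting dimensions gives isometries
\begin{equation}\label{Eq:theta}
   U_i^\perp/U_i\ \xleftarrow{\ \sim\ }\ (U_i^\perp\cap h^\perp)/L_i\ \xrightarrow{\ \sim\ }\ h^\perp/h\,.
\end{equation}
They carry the flag in $U_i^\perp/U_i$ to a flag $\Fdot(h)$ in $h^\perp/h$.

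\begin{definition}
Let $\ulambda$ be composable, let $V\neq V_0$, and let $\urho=(\rho^1,\dotsc,\rho^s)$ be a Schubert problem on any flag manifold $X'$ of $G(M)$. Either list may be padded with trivial conditions, those added to $\ulambda$ having mark zero. The pairs $(h,x)$, where $h\in X_V$ and $x$ is a point of the copy of $X'$ attached to $h^\perp/h$, form a flag manifold of $G(V)$. Let $\lambda^i\circ\rho^i$ be the condition on it whose cell is
\[
  \{(h,x)\mid h\in\Omega^\circ_{\lambda^i_V}\Fdot\ \text{ and }\ x\in\Omega^\circ_{\rho^i}\Fdot(h)\}\,.
\]
The \emph{composition} $\ulambda\circ\urho$ is the list of these conditions. \hfill$\diamond$
\end{definition}

In type A, when conditions are written as words, $\lambda^i\circ\rho^i$ is obtained by inserting the word of $\rho^i$ after the first $p_i$ letters of the word of $\lambda^i$. The new letters have values between the two old ones.

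\begin{theorem}\label{Th:main}
Let $\ulambda$ be a composable Schubert problem of type A, C, or O, and let $\urho$ be a Schubert problem on any flag manifold of the same type. Then $\ulambda\circ\urho$ is a Schubert problem and $\delta(\ulambda\circ\urho)=\delta(\ulambda)\cdot\delta(\urho)$. If this number is nonzero, then, as permutation groups,
\[
   \Gal_{\ulambda\circ\urho}\ =\ \Gal_{\urho}\wr\Gal_{\ulambda}\,.
\]
\end{theorem}

We first explain how this applies to compositions on Grassmannians. Suppose that $X'$ is a Grassmannian of isotropic subspaces, so that $x=H/h$ for an isotropic $H\subset V$. Let $\kappa^i$ be the image of $\lambda^i\circ\rho^i$ under $(h,x)\mapsto H$.

\begin{lemma}\label{L:forget}
Forgetting $h$ is a birational map between the total spaces of $\ulambda\circ\urho$ and $\ukappa$. The two therefore have the same number of solutions and the same Galois group.
\end{lemma}

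\begin{proof}
Let $H$ lie in all the cells $\Omega^\circ_{\kappa^i}\Fdot^i$. Then $L_i:=H\cap U_i$ lies in $Y_i^\circ$, and by~\eqref{Eq:theta} the subspace $H\cap U_i^\perp$ has codimension $\ba-\ba_i$ in $H$. The stabilizer of $H$ induces $GL(H)$ and may be applied to each flag separately. So at a general point of the total space, $h:=\sum L_i$ is a direct sum and $h\cap U_i^\perp=L_i$ for each $i$. Under~\eqref{Eq:theta}, $H/h$ corresponds to the image of $H\cap U_i^\perp$ in $U_i^\perp/U_i$, which has position $\rho^i$. Thus $(h,H/h)$ lies in all the cells of $\ulambda\circ\urho$. No other $h$ has this property, as it would contain every $L_i$.
\end{proof}

Reading off jumps, and omitting the superscript $i$, we find for $X'=G(c,d)$ that
\[
 \kappa\ =\ (\lambda_1{+}d,\dotsc,\lambda_{a_i}{+}d,\ b_i{+}\rho_1,\dotsc,b_i{+}\rho_c,\ \lambda_{a_i+1},\dotsc,\lambda_a)\,.
\]
When all $a_ib_i=0$, this is the composition of~\cite[Def.~2.7]{SWY}. For $X'=LG(c)$ or $OG(c)$ we find $\kappa=(\lambda_1{+}c,\dotsc,\lambda_{a_i}{+}c,\rho_1,\rho_2,\dotsc)$.

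\begin{corollary}
Conjecture~3.3 of~\cite{SWY} is true: a composition of two Schubert problems that each have more than one solution has an imprimitive Galois group.
\end{corollary}

\begin{example}
The problem $\ulambda=((2),(2),(2))$ on $LG(3)$ is composable and has two solutions. The problem $((1),(1),(1))$ on the quadric $LG(2)$ also has two. Their composition $((4,1),(4,1),(4,1))$ on $LG(5)$ has four solutions and a dihedral Galois group of order eight. Composing repeatedly with $\ulambda$ gives three copies of $(3k-2,\dotsc,4,1)$ on $LG(3k-1)$. This problem has $2^k$ solutions, and its Galois group is a Sylow $2$-subgroup of $S_{2^k}$. \hfill$\diamond$
\end{example}

\begin{remark}\label{R:sharp}
The list $\ulambda\circ\urho$ makes sense for arbitrary marks, but it is a Schubert problem with a solution only if $\ulambda$ is composable. Let $e=m$ in type A and $e=|V|-|V_0|$ otherwise. Then $|\lambda^i_V|=|\lambda^i|+e|\ba_i|$ and $\dim X_V=\dim X_0+e|\ba|$, so we need $\sum|\ba_i|=|\ba|$. In type A, the conditions on $h^+\in G(a,b+m)$ have total codimension $ab+m\sum a_i$. A solution therefore forces $\sum a_i\leq a$, and likewise $\sum b_i\leq b$.

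Nor may $X_0$ be an arbitrary flag manifold. With letters $1<2<4$, the words $(412,412,241,421,421)$ ask for a flag $\ell\subset h$ in $\CC^3$ with $\ell$ in two given planes and $h$ containing a given line. There is one solution. Inserting the letter $3$ gives the Schubert problem $(4312,4312,3241,4231,4231)$ on flags $\ell\subset h\subset W$ in $\CC^4$. Now $\ell$ lies in two hyperplanes, $W$ contains a $2$-plane, and $h$ meets two $2$-planes. This is the problem of four lines, which has two solutions. \hfill$\diamond$
\end{remark}

\subsection{A system of bilinear equations}
Regard the $U_i$ as abstract flagged vector spaces, and let $B$ be the product of their Borel groups, with Lie algebra $\frb$. Put
\[
  U:=\bigoplus_i U_i\,,\qquad Y:=\prod_i Y_i\,,\qquad Y^\circ:=\prod_i Y^\circ_i\,,\qquad
  \calA:=\bigoplus_{i<j}(U_i\otimes U_j)^*\,.
\]
We identify a tuple of subspaces $L_i\subset U_i$ with $L=\bigoplus L_i$. We write $L_{\neq i}$ for $\bigoplus_{j\neq i}L_j$, and $L^{(2)}$ for $\bigoplus_{i<j}L_i\otimes L_j\subset\calA^*$. Define
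\[
   Z\ :=\ \{(A,L)\in\calA\times Y\mid A(L^{(2)})=0\}\,.
\]
This is a vector bundle over $Y$, and it does not involve $V$. In type A it is a family of subrepresentations of quiver representations, as in~\cite{DSW}.

We have $\dim Y_i=a_ib+b_ia-a_ib_i-|\lambda^i|$ in type A, and $\dim Y_i=aa_i-\binom{a_i}{2}-|\lambda^i|$ otherwise. By composability, these sum to $\sum_{i\neq j}a_ib_j$ and to $\sum_{i<j}a_ia_j$, respectively. Thus $\dim Y=\dim L^{(2)}$, and $\dim Z=\dim\calA$. Let $\Delta\subset\calA$ be the closed set of those $A$ whose fiber $Z_A$ is not finite and reduced. Away from $\Delta$ the proper map $\pi\colon Z\to\calA$ is a covering. Let $\delta$ be its degree and $\Gamma$ its monodromy group.

Let $P(V)=\prod P_i$ be the variety of linear maps $\varphi\colon U\to V$ for which each $\varphi(U_i)$ is isotropic. Pulling back the form gives a homogeneous quadratic map $g\colon P(V)\to\calA$. Let $P^\circ(V)$ be the smooth open set where $\varphi$ is injective on every $U_i$. Both $P^\circ(V)$ and $\Fl(V)^s$ are bundles with connected fibers over the manifold of outer parts. We may therefore regard points of $P^\circ(V)$ as instances of $\ulambda_V$.

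Call $(\varphi,L)\in P^\circ(V)\times Y^\circ$ \emph{regular} if $\varphi(L)$ is isotropic and $\varphi$ embeds $L_{\neq i}$ in $V/\varphi(U_i)^\perp$ for each $i$. Equivalently, $h=\varphi(L)$ belongs to $X_V$ and to all the cells~\eqref{Eq:cell}. Set $LU:=\bigoplus_{i<j}(L_i\otimes U_j+U_i\otimes L_j)\subset\calA^*$.

\begin{lemma}\label{L:onto}
At a regular pair, the differential $d_\varphi g$ followed by the restriction $\calA\to(LU)^*$ is surjective.
\end{lemma}

\begin{proof}
Any map $\psi_j\colon U_j\to\varphi(U_j)^\perp$ is tangent to $P_j$. As $L_{\neq j}$ embeds in $V/\varphi(U_j)$, every form on $L_{\neq j}\otimes U_j$ arises as $\langle\varphi(\cdot),\psi_j(\cdot)\rangle$. Use such maps first to obtain the prescribed values on $L^{(2)}$. Then obtain the remaining values by adding maps $\psi_j$ that vanish on $L_j$.
\end{proof}

\begin{proposition}\label{P:bilinear}
For every $V\supset V_0$, the list $\ulambda_V$ is a Schubert problem. For general $\varphi\in P^\circ(V)$ we have $g(\varphi)\notin\Delta$, and $L\mapsto\varphi(L)$ is a bijection from $Z_{g(\varphi)}$ to the solutions. Hence $\delta(\ulambda_V)=\delta(\ulambda)=\delta$, and if $\delta>0$, then $\Gal_{\ulambda}\subset\Gal_{\ulambda_V}\subset\Gamma$.
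\end{proposition}

\begin{proof}
Regular pairs exist, because the stabilizer of $h$ induces $GL(h)$ and may be applied to each flag separately. By Lemma~\ref{L:onto}, they form a manifold $Z^{\reg}$ of dimension $\dim P^\circ(V)$, cut out transversally by the equations of $Z$. The map $L\mapsto\varphi(L)$ identifies $Z^{\reg}$ with a dense open subset of the total space of $\ulambda_V$ over $P^\circ(V)$. So $\ulambda_V$ is a Schubert problem, and every solution of a general instance $\varphi$ comes from a regular pair.

Let $L\in Z_{g(\varphi)}$. The isotropic subspace $\varphi(L)$ lies in some $h\in X_V$, which is a solution by~\eqref{Eq:cell}. Then $\varphi(L_i)=h\cap\varphi(U_i)$, so $(\varphi,L)$ is the regular pair of $h$. Thus $Z_{g(\varphi)}$ is a general fiber of $Z^{\reg}\to P^\circ(V)$, and it is finite and reduced. The inclusions of groups come from the maps $P^\circ(V_0)\subset P^\circ(V)\to\calA$.
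\end{proof}

\begin{proof}[Proof of the product formula]
Codimensions add in a composition, so $\ulambda\circ\urho$ is a Schubert problem. Fix general outer parts. They determine the $\delta(\ulambda)$ solutions $h$ of $\ulambda_V$. For each $h$, the isometries~\eqref{Eq:theta} give an isomorphism
\begin{equation}\label{Eq:inner}
  \theta_h\ \colon\ \calE:=\prod_i\Fl(U_i^\perp/U_i)\ \longrightarrow\ \Fl(h^\perp/h)^s\,,\qquad \calF\mapsto\calF(h)\,.
\end{equation}
At a general point of $\calE$, every $\calF(h)$ is a general instance of $\urho$. So there are $\delta(\urho)$ solutions $(h,x)$ for each $h$.
\end{proof}

\section{Galois groups of compositions}\label{S:galois}

Assume that $\delta(\ulambda)\delta(\urho)>0$. The solutions $(h,x)$ with a given $h$ form a \emph{block}, and $\Gal_{\ulambda\circ\urho}$ permutes the blocks through $\Gal_{\ulambda_V}$. We show that the latter group equals $\Gal_{\ulambda}$, and then that the solutions in different blocks may be permuted independently.

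\subsection{The action on the blocks}
The forms coming from $V_0$ usually fill only a proper subvariety of $\calA$, so $\Gamma$ might a priori be larger than $\Gal_{\ulambda}$. The following transversality statement rules this out. Write $P:=P(V_0)$ and $P^\circ:=P^\circ(V_0)$. The factor $P_i$ is the birational image of the vector bundle with fiber $\Hom(U_i,S)$ over the Grassmannian of isotropic $S\subset V_0$ with $\dim S=\dim U_i$. Hence $P$ is an irreducible cone.

\begin{proposition}\label{P:local}
Let $\varphi$ be a general point of a prime divisor $D\subset P$, and put $A=g(\varphi)$. Then $P$ is smooth at $\varphi$. Either $A\notin\Delta$, or else $\Delta$ is a smooth hypersurface near $A$ and $g$ is transverse to it at $\varphi$.
\end{proposition}

We prove this in the next subsection. It is applied through a connectedness theorem, a method for studying coverings that is described in~\cite{FL}.

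\begin{theorem}\label{Th:base}
For every $V\supset V_0$ we have $\Gal_{\ulambda}=\Gal_{\ulambda_V}=\Gamma$.
\end{theorem}

\begin{proof}
Let $\widetilde Z$ be the normalization of $\calA$ in the Galois closure of $\pi$. Scaling $A$ acts on $Z$, hence on each component of its fiber powers, and hence on $\widetilde Z$. The coordinate ring of $\widetilde Z$ is thus a graded domain, finite over that of $\calA$. It has no negative degrees, and only constants in degree zero.

The fiber product $T=\widetilde Z\times_{\calA}P$ is cut out of $\widetilde Z\times P$ by $\dim\calA$ equations. These are homogeneous when coordinates on $\calA$ have degree two. As $T\to P$ is finite, every component of $T$ has dimension $\dim P$.

Suppose that $T$ is reducible. By Proposition~\ref{P:connected}, two components meet above a general point $\varphi$ of a prime divisor of $P$. But $T$ is smooth above $\varphi$. This is clear if $g(\varphi)\notin\Delta$. Otherwise, let $f$ be a local equation for the smooth hypersurface $\Delta$. The normal cover $\widetilde Z$ has the local analytic form $t^e=f$, so $T$ has the form $t^e=f\circ g$, which is smooth by Proposition~\ref{P:local}.

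Hence $T$ is irreducible. The Galois covering with group $\Gamma$ therefore remains connected over $P^\circ\setminus g^{-1}(\Delta)$, which means that $\Gal_{\ulambda}=\Gamma$. Proposition~\ref{P:bilinear} completes the proof.
\end{proof}

In particular, a composable list of strict partitions has the same Galois group on $LG(a)$ as on $OG(a)$, since the two bilinear systems coincide.

\subsection{Proof of Proposition~\ref{P:local}}
Steps 1--3 reduce to the case in which every multiple point of $Z_A$ is regular. There may be several such points. Step 4 shows that each contributes a smooth branch of $\Delta$, and Step 5 that these branches coincide.

At an isolated point $L\in Y^\circ$ of $Z_A$, the variety $Z$ is smooth, and the multiplicity of $L$ is the local degree of $\pi$. We use this in Steps 1 and 3.\medskip

\noindent{\bf Step 1.}
Suppose that $D$ does not meet $P^\circ$. In types C and O, the image of a noninjective map on $U_i$ lies in infinitely many maximal isotropic $S$. Such maps thus have codimension at least two in $P_i$, so we are in type A. Up to symmetry, $\varphi$ is injective on each $U_i^\pm$ except $U_1^+$. There its kernel is a line complementary to the hyperplane $U'$ of the flag. Near $\varphi$, the subspace $S$ is determined by $\varphi(U_1^-)$, so $P$ is smooth at $\varphi$.

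Put $p=p_1$. The map $\varphi$ still determines flags $\calF$, with $F^1_{p-1}=\varphi(U')$ and $F^1_p=\ann\varphi(U_1^-)$, and these flags are general. Any $h\in X_0$ containing $\varphi(L)$ for some $L\in Y$ is a solution of $\calF$. Indeed, its incidences with $F^1_k$ follow from $L_1^+$ when $k<p$, and from $L_1^-$ when $k\geq p$.

Conversely, each solution $h$ contains $\varphi(L)$ for exactly one $L\in Y$, and $L\in Y^\circ$. Only $L_1^+$ is in question. It is $U_1^+\cap\varphi^{-1}(h)$ if $p$ is a jump of $h$, and $U'\cap\varphi^{-1}(h)$ if not. As $\calF$ is general, $h^-=\varphi(L^-)$, so $L$ determines $h$. Thus $Z_A$ has exactly $\delta$ points. Their multiplicities sum to $\delta$, and so $A\notin\Delta$.\medskip

\noindent{\bf Step 2.}
We may now assume that $D$ meets $P^\circ$ and is a component of $g^{-1}(\Delta)$. It is then invariant under $B$, and it corresponds to a prime divisor $\overline D\subset\Fl(V_0)^s$. Let $\calF$ be the flags of $\varphi$. By Lemma~\ref{L:divisor}, $\calF$ has finitely many solutions. We claim that they lie in the open cells.

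By Lemma~\ref{L:divisor}, we need only exclude a cell obtained by adding one box to some $\lambda^i$. This replaces a jump $k+1$ by a new jump $k$, or, in types C and O, creates the jump $k=a$. Let $F^i_k$ vary in its pencil, fixing the rest of $\calF$. The Schubert variety $\Omega_{\lambda^i}\Fdot^i$ and the variety $\varphi(Y_i)$ are defined by incidences with $F^i_j$ for jumps $j$, and, in type A, with $\ann F^i_j$ for $j+1$ not a jump. Neither involves $F^i_k$. So the solutions and the scheme $Z_A$ are constant along the pencil, and $\overline D$ is a union of such pencils.

A given $h$ lies in the smaller cell for at most one member of the pencil. That member is $F^i_{k-1}+(h\cap F^i_{k+1})$, where $(F^i_{a-1})^\perp$ replaces $F^i_{k+1}$ when $k=a$ in types C and O. As there are finitely many solutions, the claim holds at a general point of $\overline D$.

Each $L\in Z_A$ has $\varphi(L)\subset h$ for some solution $h$, and then $\varphi(L_i)=h\cap\varphi(U_i)$. Thus $Z_A$ is finite and lies in $Y^\circ$.\medskip

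\noindent{\bf Step 3.}
We show that a multiple point $L$ of $Z_A$ is regular, that is, $\varphi(L)=h$. The points of $X_0$ containing $\varphi(L)$ form a Grassmannian of solutions, which must be the single point $h$. In types C and O this forces $\varphi(L)=h$.

In type A, suppose by symmetry that $\varphi(L^+)\neq h^+$. For the rest of this step write $h$ for $h^+$, and $L_i$ for $\varphi(L_i^+)=h\cap F^i_{p_i}$. A general instance near $\varphi$ has at least two solutions near $h$, by Proposition~\ref{P:bilinear} and the uniqueness of $h$. So $\Omega_{\ulambda}\to\Fl(V_0)^s$ is ramified at $(h,\calF)$, and some nonzero $v\in\Hom(h,\CC^{a+b}/h)$ is tangent to all the cells.

Two hypersurfaces of $\Omega_{\ulambda}$ pass through $(h,\calF)$: the ramification locus, and the zero set of the determinant of $\bigoplus L_i\to h$. This determinant is a reduced equation, since the $L_i$ move freely in $h$. By Lemma~\ref{L:divisor}, near $(h,\calF)$ both are one smooth hypersurface $R$, the determinant has nonzero differential, and $v$ is not tangent to $R$.

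Let $K=\ker v$ and $k_i=\dim(L_i\cap K)$. The elements of $GL_{a+b}$ that preserve $h$ and $v$ are the units of an algebra, so they form a connected group. This group induces the full stabilizer of $K$ in $GL(h)$. Applying it to each flag separately preserves ramification, and hence keeps us in the same component of the ramification locus. So all translates of the $L_i$ by elements stabilizing $K$ are dependent.

This implies that $\sum k_i>\dim K$. For otherwise, take any decomposition $h=\bigoplus L_i'$ with $\dim L'_i=a_i$, and subspaces $K_i\subset L_i'$ of dimension $k_i$. Since $a_i-k_i\leq a-\dim K$, a general $K'\supset\bigoplus K_i$ of the same dimension as $K$ meets each $L_i'$ in $K_i$. Carrying $K'$ to $K$ produces independent translates of the $L_i$.

There is therefore a nontrivial relation $\sum u_i=0$ with $u_i\in L_i\cap K$. As $h$ moves along $v$, each $u_i$ remains in $h$ to first order, and hence in $h\cap F^i_{p_i}$. So the determinant has derivative zero along $v$, a contradiction.\medskip

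\noindent{\bf Step 4.}
Let $\calL$ be the vector bundle over $Y^\circ$ with fiber $(LU/L^{(2)})^*$. The part of $Z$ over $Y^\circ$ maps onto $\calL$ by restricting forms. By Lemma~\ref{L:onto}, the composite $Z^{\reg}\to Z\to\calL$ is a submersion. The derivative along $Y$ of the equations of $Z$ is the square matrix
\[
  \partial\colon T_LY=\frb L\ \longrightarrow\ (L^{(2)})^*\,,\qquad \partial(\beta L)(\xi)=A(\beta\xi)\,.
\]
It depends only on the image of $(A,L)$ in $\calL$. The ramification loci $R_Z$ of $\pi$ over $Y^\circ$ and $R_P$ of $Z^{\reg}\to P$ are the preimages of the hypersurface $R_{\calL}=\{\det\partial=0\}$.

Let $L$ be a multiple point of $Z_A$. By Lemma~\ref{L:divisor} and the submersion,
\begin{equation}\label{Eq:avoid}
 \text{$(A,L)$ maps outside any given subvariety of codimension two in $\calL$.}
\end{equation}
In particular, $R_Z$ is smooth at $(A,L)$. Also $R_P\to P$ is an immersion at $(\varphi,L)$. Hence $\ker\partial$ is a line transverse to $R_P$, and therefore to $R_Z$.

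So $\pi$ maps the germ of $R_Z$ at $(A,L)$ isomorphically onto a smooth hypersurface germ $\Delta_L$. Its conormal line is spanned by the vector $\xi\in L^{(2)}$ that annihilates the image of $\partial$, that is, with $A(\frb\xi)=0$. By Lemma~\ref{L:onto}, $g^*\xi\neq0$ at $\varphi$. Thus $g$ is transverse to $\Delta_L$, and $g^{-1}(\Delta_L)$ is the germ of $D$. As $\pi$ is proper, $\Delta$ is near $A$ the union of the branches $\Delta_L$.\medskip

\noindent{\bf Step 5.}
Let $L$ and $L'$ be multiple points with conormal vectors $\xi$ and $\xi'$. Both $g^*\xi$ and $g^*\xi'$ are conormal to $D$, so we may assume that they are equal. We first show that $\xi=\xi'$.

Let $\xi_i\in L_i\otimes L_{\neq i}$ be the sum of the components of $\xi$ that involve $U_i$, transposed where necessary with the sign of the form. Let $\Sigma_i(\xi)\subset U_i$ be the smallest subspace with $\xi_i\in\Sigma_i(\xi)\otimes U$. Then $\xi\in\Sigma(\xi)^{(2)}$. Evaluating $g^*\xi$ on the tangent vectors $\psi_i\colon U_i\to\varphi(U_i)^\perp$ recovers the image of $\xi_i$ in $U_i\otimes(V_0/\varphi(U_i))$. Since $L_{\neq i}$ embeds in $V_0/\varphi(U_i)$, this image determines $\Sigma_i(\xi)$. The same holds for $\xi'$, so $\Sigma(\xi')=\Sigma(\xi)\subset L$. Now $\xi_i$ and $\xi_i'$ both lie in $U_i\otimes L_{\neq i}$ and have the same image. Thus $\xi=\xi'$.

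The rest is a form of projective biduality. Let $O$ be the $B$-orbit of $\Sigma(\xi)$, which is a product of Schubert cells, and let $\Xi:=\{\eta\in\calA^*\mid\Sigma(\eta)\in O\}$. This is an open subset of a vector bundle over $O$. It is smooth, with tangent space $\frb\eta+\Sigma(\eta)^{(2)}$ at $\eta$. Its conormal bundle
\[
  N\ =\ \{(A',\eta)\in\calA\times\Xi\mid A'(\frb\eta)=0\ \text{ and }\ A'(\Sigma(\eta)^{(2)})=0\}
\]
is a manifold of dimension $\dim\calA$.

Where $\partial$ has corank one, the orbit $O$ is a constructible function on $R_{\calL}$ with finitely many values. By~\eqref{Eq:avoid}, it is constant on $R_Z$ near $(A,L)$ and near $(A,L')$. So near $(A,\xi)$, the conormal bundles of $\Delta_L$ and of $\Delta_{L'}$ both lie in $N$. They are manifolds of dimension $\dim\calA$, and so both equal $N$ near $(A,\xi)$. Projecting to $\calA$ gives $\Delta_L=\Delta_{L'}$. This proves Proposition~\ref{P:local}.\hfill$\Box$

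\subsection{The action within the blocks}
Let $V\neq V_0$, and let $h\neq h'$ be solutions of a general instance of $\ulambda_V$. We again regard the $U_i$ as subspaces of $V$. Write $L_i=h\cap U_i$ and $L'_i=h'\cap U_i$, so that $h=\bigoplus L_i$ and $h'=\bigoplus L'_i$. Set $d_i:=|L_i|-|L_i\cap L_i'|$.

\begin{lemma}\label{L:three}
At least three of the $d_i$ are nonzero.
\end{lemma}

\begin{proof}
Suppose that $L_k=L'_k$ for all $k\neq i,j$. Let $Q_i\subset U_i$ and $Q_j\subset U_j$ be the subspaces orthogonal to all these $L_k$. Consider the pairs of mutually orthogonal subspaces of $Q_i$ and $Q_j$ that lie in $Y_i^\circ$ and $Y^\circ_j$. Each completes the $L_k$ to a solution of the bilinear system, so there are finitely many.

By the Bruhat decomposition, $Q_i$ and $Q_j$ have bases adapted to their induced flags in which the matrix of the pairing has at most one nonzero entry in each row and column. The pairs of diagonal matrices that preserve the pairing form a connected group which surjects onto both diagonal tori. This group fixes each of our finitely many pairs, so they consist of coordinate subspaces. A cell contains at most one coordinate subspace. Hence $h=h'$, a contradiction.
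\end{proof}

\begin{lemma}\label{L:rigid}
There is at most one index $i$ with $(U_i+h+h')\cap h^\perp=h$.
\end{lemma}

\begin{proof}
Call such an index \emph{rigid}, and suppose that one exists. Then $h'\cap h^\perp$ equals $I:=h\cap h'$, so the pairing between $h/I$ and $h'/I$ is perfect. Let $n=|h/I|$. We show that $n=\sum d_k$, and that $n\leq 2d_i$ for each rigid $i$. Two rigid indices would then force all other $d_k$ to vanish, contrary to Lemma~\ref{L:three}.

As the instance is general, the dimensions of $h+h'$ and $U_i+h+h'$ do not change under small deformations of the instance and its two solutions. We also use the following observation.
\begin{itemize}
\item[($*$)] If $S\cap h^\perp=h$, then $S^\perp$ contains an isotropic vector $w\notin S$, of either prescribed degree in type A.
\end{itemize}
Indeed, $S^\perp+h=h^\perp$, so we may lift a nonzero isotropic vector of $h^\perp/h$ to $S^\perp$.

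Let $I_0=\bigoplus(L_k\cap L'_k)\subset I$, and let $h''\in X_V$ contain $I_0$ and be close to $h'$. Since $L_k\cap I=L_k\cap L'_k$, the pairing of $L_k$ with $h'$ has rank $d_k$, and so does its pairing with $h''$. Thus the inclusion of $L'_k$ deforms to an embedding in $h''\cap L_k^\perp$ that fixes $L_k\cap L'_k$. By Witt's theorem, this embedding is induced by some $\gamma_k\in G(V)$ near the identity that fixes $L_k$ pointwise. Then $h$ and $h''$ are solutions for the flags $\gamma_k\Fdot^k$, so $|h+h''|=|h+h'|$. The points of $X_V$ containing $I_0$ form an irreducible variety, and hence $h'$ maximizes $|h+h''|$ on it.

If $I\neq I_0$, choose a hyperplane $h^\flat$ of $h'$ that contains $I_0$ but not $I$. Apply $(*)$ to $S=h+h'=h+h^\flat$. Then $h''=h^\flat+\CC w$ contradicts maximality. So $I=I_0$, and $n=\sum d_k$.

Now let $i$ be rigid, and put $S=U_i+h+h'$. Moving $\Fdot^i$ by elements that fix $L_i+L'_i$ pointwise preserves both solutions. So $U_i$ maximizes $|S|$ among the isotropic subspaces of its dimension containing $L_i+L_i'$. If $U_i\cap(h+h')\neq L_i+L'_i$, choose a hyperplane $U^\flat$ of $U_i$ that contains $L_i+L'_i$ but not $U_i\cap(h+h')$. With $w$ from $(*)$, the subspace $U^\flat+\CC w$ contradicts maximality. Therefore
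\[
   |S|\ =\ |U_i|+|h+h'|-|L_i+L'_i|\ =\ 2|h|+n-|L_i|-d_i\,.
\]
On the other hand, $S\cap h^\perp=h$, and $S$ is orthogonal to $L_i\cap L_i'$. So $S/h$ embeds in the dual of $h/(L_i\cap L'_i)$, which gives $|S|\leq 2|h|-|L_i|+d_i$. Hence $n\leq 2d_i$.
\end{proof}

Let $\Theta\subset\Fl(M)^s$ be a proper closed $G(M)$-invariant set away from which $\Omega_{\urho}\to\Fl(M)^s$ is a covering. Its components are invariant, so they are well defined in each $\Fl(h^\perp/h)^s$. Recall the isomorphisms $\theta_h$ of~\eqref{Eq:inner}.

\begin{lemma}\label{L:separate}
For general outer parts and $h\neq h'$, the subsets $\theta_h^{-1}(\Theta)$ and $\theta_{h'}^{-1}(\Theta)$ of $\calE$ have no hypersurface in common.
\end{lemma}

\begin{proof}
Let the outer parts vary in a small ball on which $h$ and $h'$ are holomorphic functions. For hypersurface components $\Theta_0$ and $\Theta_1$ of $\Theta$, the conditions $\calF(h)\in\Theta_0$ and $\calF(h')\in\Theta_1$ define irreducible hypersurfaces in the manifold of instances over this ball. It suffices to show that these differ. Suppose that they are the same hypersurface $D$.

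The Lie algebra of $G(V)$ is spanned by the operators $u\cdot w:=\langle u,-\rangle w\pm\langle w,-\rangle u$. The sign is $+$ only in type C, and $u,w$ have opposite degrees in type A. Fix outer parts in the ball and an index $i$ that is not rigid. Choose
\[
  v=u+y+y'\in h^\perp\setminus h\,,\qquad\text{with } u\in U_i,\ y\in h,\ y'\in h'\,,
\]
and let $w\in U_i^\perp\cap h^\perp$. Let $\calF$ be a smooth point of $D$ with these outer parts. We let operators act on $\Fdot^i$ alone.

The operator $u\cdot w$ kills $U_i$ and maps $U_i^\perp$ into $U_i$, so it fixes $\Fdot^i$. The flow of $y\cdot w$ preserves $h$ and acts trivially on $h^\perp/h$. It keeps $h$ a solution and fixes $\calF(h)$, so it preserves $D$. The flow of $y'\cdot w$ also preserves $D$, by the same argument for $h'$. Adding the three, $v\cdot w$ is tangent to $D$ at $\calF$.

The flow of $v\cdot w$ fixes $h$ and acts on $h^\perp/h$ through $\bar v\cdot\bar w$, where bars denote classes modulo $h$. Here $\bar v\neq0$, and $\bar w$ is arbitrary by~\eqref{Eq:theta}. By~\eqref{Eq:inner}, $\calF(h)$ is an arbitrary smooth point of $\Theta_0$.

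Consider the elements of the Lie algebra of $G(M)$ whose action on the $i$th flag is everywhere tangent to $\Theta_0$. They form a subspace which contains $\bar v\cdot M$, and which is $G(M)$-invariant because $\Theta_0$ is. The orbit of $\bar v$ spans $M$, or one of its two graded pieces in type A. So this subspace is the whole Lie algebra, and $\Theta_0$ is invariant under $G(M)$ acting on the $i$th flag alone.

By Lemma~\ref{L:rigid}, this holds for all but at most one $i$. As $\Theta_0$ is also invariant under the diagonal action, it is invariant under $G(M)^s$. But that group is transitive on $\Fl(M)^s$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
The product formula was proved in Section~\ref{S:composition}. By Theorem~\ref{Th:base}, $\Gal_{\ulambda\circ\urho}$ acts on the blocks as $\Gal_{\ulambda}$.

Consider a loop $\calF_t$ of general instances along which a solution $h_t$ of $\ulambda_V$ returns to its initial value $h$. As the stabilizer of $h$ is connected, $h_t=\gamma_th$ for a loop $\gamma_t$ in $G(V)$ based at the identity. The flags $\gamma_t^{-1}\calF_t$ induce a loop of instances of $\urho$ in $h^\perp/h$. So the block of $h$ is permuted by an element of $\Gal_{\urho}$. It follows that $\Gal_{\ulambda\circ\urho}$ is a subgroup of $\Gal_{\urho}\wr\Gal_{\ulambda}$ that surjects onto $\Gal_{\ulambda}$.

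Now fix general outer parts. Loops in $\calE\setminus\bigcup_h\theta_h^{-1}(\Theta)$ preserve every block and give a subgroup $\Lambda$ of $\prod_h\Gal_{\urho}$. It surjects onto each factor, as each $\theta_h$ is an isomorphism.

Since $\calE$ is simply connected, the factor of $h$ is generated by the conjugates of the permutations given by small loops around the hypersurface components of $\theta_h^{-1}(\Theta)$. By Lemma~\ref{L:separate}, such a loop at a general point of a component acts trivially on all other blocks, and so do its conjugates in $\Lambda$. Thus $\Lambda$ contains the factor of $h$, for every $h$. Hence $\Lambda=(\Gal_{\urho})^{\delta(\ulambda)}$, which completes the proof.
\end{proof}

\subsection{A composition that is not fibered}
Suppose that a problem on $G(a+c,b+d)$ is fibered over $\ulambda$ with fiber $\urho$ in the sense of~\cite[Def.~3.1]{SWY}. That definition requires, for each general instance, a subspace $K$ of dimension $a+b$ with the following property: the map $H\mapsto H\cap K$ sends the solutions to $a$-planes, and it is $\delta(\urho)$-to-one.

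Let $\ulambda=((2),(2),(1),(1,1),(1),(1))$ on $G(3,3)$. Give the first three conditions the mark $(1,0)$ and the last three the mark $(0,1)$. Let $\urho$ be the problem of four lines on $G(2,2)$. The composition considered in~\cite[\S3.4]{SWY} is
\[
  \ukappa\ =\ \bigl((4,1),\,(4),\,(3),\,(2,1,1,1),\,(1,1,1),\,(1,1,1),\,(1),\,(1)\bigr)
\]
on $G(5,5)$. It is recorded there that $\Gal_{\ulambda}=S_5$. Theorem~\ref{Th:main} then gives $\Gal_{\ukappa}=S_2\wr S_5$, the group suggested by their computation of Frobenius elements.

\begin{theorem}\label{Th:counter}
The problem $\ukappa$ is not fibered over $\ulambda$ with fiber $\urho$. The same is true after conjugating all partitions. Hence Conjecture~3.4 of~\cite{SWY} is false.
\end{theorem}

\begin{proof}
The bilinear system asks for lines $x_1,x_2,x_3$ in spaces of dimensions $2,2,3$ and lines $y_1,y_2,y_3$ in spaces of dimensions $2,3,3$, such that $A_{ij}(x_i,y_j)=0$ for all $i,j$. For a general instance, the first three spaces are independent in $E=\CC^{10}$, the last three are independent in $E^*$, and the nine forms are general. In this proof we write $h=x_1+x_2+x_3$ and $W=\ann(y_1+y_2+y_3)$. The two solutions $H_1,H_2$ in the block of $h$ satisfy $H_1\cap H_2=h$ and $H_1+H_2=W$, since the two lines meeting four general lines are skew.

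Specialize to $A_{ij}=f_{ij}(x_i)g_{ij}(y_j)$, with general linear forms $f_{ij}$ and $g_{ij}$. Record a solution by the matrix with entry $1$ where $f_{ij}$ vanishes and entry $0$ where $g_{ij}$ vanishes. The solutions are reduced, and they correspond to the matrices with row sums $(1,1,2)$ and column sums $(2,1,1)$:
\[
 \begin{pmatrix}1&0&0\\0&0&1\\1&1&0\end{pmatrix}\
 \begin{pmatrix}0&0&1\\1&0&0\\1&1&0\end{pmatrix}\
 \begin{pmatrix}1&0&0\\0&1&0\\1&0&1\end{pmatrix}\
 \begin{pmatrix}0&1&0\\1&0&0\\1&0&1\end{pmatrix}\
 \begin{pmatrix}1&0&0\\1&0&0\\0&1&1\end{pmatrix}.
\]
Row $i$ determines $x_i$, and column $j$ determines $y_j$. Every row and column takes all three possible values, so the values of each $x_i$ and each $y_j$ span its ambient space. Any two solutions differ in at least two $x_i$ and in at least two $y_j$. Both properties persist for general forms.

So for a general instance, the five spaces $h$ span a space of dimension $7$, and the five spaces $\ann W$ span one of dimension $8$. For distinct blocks we have $\dim(h\cap h')\leq1$ and $\dim(W\cap W')\leq5$. Also $h\not\subset W'$, for otherwise $(x,y')$ would be a second solution with the same $x$. Likewise $h'\not\subset W$.

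For any subspace $S$ we have $\dim(S\cap H_1)+\dim(S\cap H_2)\leq\dim(S\cap h)+\dim(S\cap W)$. Applying this in both blocks gives
\begin{multline*}
  \sum_{k,l=1}^2\dim(H_k\cap H'_l)\ \leq\ \dim(h\cap h')+\dim(h\cap W')\\
    +\dim(W\cap h')+\dim(W\cap W')\ \leq\ 1+2+2+5\ =\ 10\,.
\end{multline*}
By Theorem~\ref{Th:main}, the Galois group is transitive on the four pairs $(H_k,H'_l)$. The four summands are thus equal, and each is at most $2$.

Hence two solutions that share a $3$-plane lie in the same block, and that $3$-plane is its $h$. If $\ukappa$ were fibered, the $6$-plane $K$ would contain all five spaces $h$, which is impossible. The conjugate problem has solutions $\ann H$, and $\dim(\ann H\cap\ann H')=\dim(H\cap H')$. If it were fibered, a $6$-plane in $E^*$ would contain all five spaces $\ann W$, which is also impossible.
\end{proof}

\end{document}
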